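\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm, right=2.5cm, bottom=2cm, top=2cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tanhc}{tanhc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of the Chirre--Helfgott formula]{A short proof of the Chirre--Helfgott formula\\ for sums of bounded arithmetic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(s)=\sum_n a_n n^{-s}$ have bounded coefficients and continue meromorphically to $\C$. How well do its poles of height at most $T$ determine the sums $\sum_{n\leq x} a_n n^{-\sigma}$? Chirre and Helfgott answered this question with an explicit formula whose leading error term is optimal. Their proof rests on Fourier analysis and on an extremal function of Carneiro and Littmann.

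We give a short, self-contained proof of their formula, in the same range and with the same constants. It is Newman's contour argument, with a horizontal strip in place of the disc. We apply the residue theorem on the strip to two functions, and then count integers in intervals. No extremal problem has to be solved, and all real $\sigma$ are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic problem}
Suppose that a sequence $\{a_n\}$ is bounded, and that we have computed the poles of $A(s)=\sum_n a_n n^{-s}$ in a strip $|\Im s|\leq T$, together with their principal parts. We would like to turn these data into an estimate for the partial sums of $\{a_n\}$, assuming nothing about poles outside the strip. The motivating case is $a_n=\mu(n)$, where the poles are the zeros of $\zeta(s)$ and the partial sum is the Mertens function $M(x)$.

Chirre and Helfgott \cite{CH} solved this problem, and improved the explicit bounds on $M(x)$ by several orders of magnitude as a result. Our purpose is to show that their main theorem has a proof of about three pages, using only the residue theorem and calculus.

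\subsection{Results}
As in \cite{CH}, a \emph{ladder} is a set
\begin{equation}\label{eq:ladder}
S=((-\infty,1]\pm iT)\cup\bigcup_{k\geq 0}(\sigma_k+i[-T,T]),\qquad \sigma_0=1,\quad \sigma_k\to-\infty .
\end{equation}
A function bounded on $S$ has, in particular, no poles on $S$. A sum over poles $\rho$ always means the limit as $k\to\infty$ of the sum over those with $\Re\rho>\sigma_k$.

\begin{theorem}[Chirre--Helfgott {\cite[Thm.~1.1]{CH}}]\label{thm:main}
Let $a_\infty=\sup_n|a_n|$ be finite and let $T\geq 4\pi$. Suppose that $A(s)=\sum_n a_nn^{-s}$ continues meromorphically to $\C$, with $A(s)T^s$ bounded on a ladder \eqref{eq:ladder}. Denote by $\mathcal{Z}_A(T)$ the set of its poles in $|\Im s|\leq T$. Given $\sigma\in\R$ and $x>e^2T$, put
\[
\delta=\frac{\pi}{2T},\qquad w_{\delta,\sigma}(s)=\coth(\delta(s-\sigma))-\tanh(\delta(1-\sigma)),
\]
\[
L=\log\frac xT,\qquad I=\frac12\sum_{\xi=\pm1}\int_0^\infty t\,|A(1-t+i\xi T)|\,x^{-t}\,dt .
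\]
Then
\begin{equation}\label{eq:main}
\frac{1}{x^{1-\sigma}}\sum_{n\leq x}\frac{a_n}{n^\sigma}
=a_\infty\iota+\delta\sum_{\rho\in\mathcal{Z}_A(T)\cup\{\sigma\}}\Res_{s=\rho}\left(w_{\delta,\sigma}(s)A(s)x^{s-1}\right)+\varepsilon,
\end{equation}
where the error terms $\iota$ and $\varepsilon$ satisfy
\[
|\iota|\leq\delta\tanhc((\sigma-1)\delta)\leq\delta,\qquad
|\varepsilon|\leq\frac{\pi}{4T^2}\left(\frac{a_\infty}{L}+\frac{a_\infty}{L^2}+I\right)+\frac{2a_\infty}{x}.
\]
\end{theorem}

Here $\tanhc y=(\tanh y)/y$ and $\tanhc 0=1$. The term $\iota$ is the price of ignoring the poles above height $T$; examples showing that its bound is sharp are given in \cite[\S 3.2]{CH}. The bounds on $M(x)$ in \cite[\S 6.5]{CH} come from Theorem~\ref{thm:main} and numerical work. We do not revisit that work, or the refinement for square-free support in \cite[\S\S 7--8]{CH}.

\subsection{Context and methods}
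\subsubsection{Existing results}
The only earlier proof of Theorem~\ref{thm:main} known to us is the original one. It has the following steps.
\begin{enumerate}
\item[(a)] A Fourier-analytic Perron formula, pushed to the line $\Re s=1$, reduces the problem to approximating a truncated exponential in $L^1$ by a band-limited function \cite[\S 2]{CH}.
\item[(b)] The best approximant and its $L^1$ error are taken from Carneiro and Littmann \cite{CL}. Its Fourier transform is found by means of the Paley--Wiener theorem and Fourier series \cite[\S 4]{CH}.
\item[(c)] The error is summed over the integers using a bound on its weighted total variation. This takes a further lemma from \cite{CL}, estimates for derivatives and exponential integrals, and rigorous numerics \cite[\S A.1]{CH}.
\item[(d)] The contour is moved to the left, as in work of Ramana and Ramar\'e \cite{RR}. The cases $\sigma<1$ and $\sigma>1$ are handled by different sums, and $\sigma=1$ by a limit \cite[\S\S 5, 6.1]{CH}.
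\end{enumerate}

For $\sigma=1$, the theorem is an explicit relative of Ingham's Tauberian theorem \cite{Ing}. Newman \cite{New} proved a form of that theorem by integrating on a circle against the weight $1/z+z/R^2$. In the quantitative version for Laplace transforms, his method gives the constant $2$ \cite{Kor,Zag}. The optimal constant $\pi/2$, which corresponds to the bound $|\iota|\leq\pi/2T$ above, was obtained by Debruyne and Vindas \cite{DV} through a considerably longer argument with a convolution kernel.

\subsubsection{Strategy}
We take three ideas from Newman. One integrates the \emph{difference} between $A(s)$ and its partial sum. One estimates the tail of the series to the right of $\Re s=1$, and the partial sum to the left. Finally, one uses a weight that vanishes where the contour crosses that line.

The weight $w_{\delta,\sigma}$, discovered in \cite{CH}, is made for this argument, provided that the contour is the boundary of the strip $|\Im s|\leq T$. It vanishes at $1\pm iT$, and it takes the same real values on both edges. The contributions of $a_n$ to the two edges therefore combine into a sine times an integral of constant sign, and we can take absolute values without loss. We obtain an error of at most $a_\infty\sum_n n^{-1}K(\log(x/n))$, plus the term involving $I$, for an explicit kernel $K\geq0$. The same contour, applied to an elementary function, evaluates $\int K$. This replaces steps (a), (b) and (d).

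In place of (c), we note that $K(\log(x/y))/y$ is a product of unimodal functions of $y$ between any two consecutive zeros. Comparing its sum with its integral then comes down to the fact that an interval of length $\ell$ contains at most $\ell+1$ integers.

The kernel itself is not new. Up to a change of variables, it is the absolute error of the Carneiro--Littmann approximant, and our definition of it corresponds to the integral representation in \cite[Lemma~5]{CL}; see also \cite[Lemma~A.1]{CH} for its decay. Our treatment of $I$ and of the terms $n\leq T$ follows \cite[Prop.~5.2, Lemma~2.3]{CH}. Everything we use is proved below.

\subsection{Structure of the paper}
In \S\ref{sec:strip} we introduce $K$, bound the error in \eqref{eq:main} by a sum of values of $K$, and compute the integral of $K$. In \S\ref{sec:sums} we compare the sum with the integral. The theorem follows in \S\ref{sec:concl}.

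\subsection{Notation}
The variable $n$ runs over positive integers. Throughout, $A$, $T$, $\sigma$ and $\delta$ are as in Theorem~\ref{thm:main}, and $w=w_{\delta,\sigma}$. The quantity to be bounded is
\begin{equation}\label{eq:D}
D(x)=x^{\sigma-1}\sum_{n\leq x}\frac{a_n}{n^\sigma}-\delta\sum_{\rho\in\mathcal{Z}_A(T)\cup\{\sigma\}}\Res_{s=\rho}\left(w(s)A(s)x^{s-1}\right).
\end{equation}

\section{From the poles in a strip to a real kernel}\label{sec:strip}

\subsection{The weight and the kernel}
The only pole of $w$ in the strip $|\Im s|\leq T$ is at $s=\sigma$. It is simple, with residue $1/\delta$, and $w$ is bounded on the strip outside any neighborhood of it. Since $\delta T=\pi/2$ and $\coth(z\pm i\pi/2)=\tanh z$, we have, for real $t$,
\[
w(1+t\pm iT)=h(t):=\tanh(\delta(1+t-\sigma))-\tanh(\delta(1-\sigma)).
\]
Clearly
\begin{equation}\label{eq:h}
h\text{ is increasing},\qquad |h(t)|\leq\delta|t|,\qquad h(+\infty)-h(-\infty)=2 .
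\end{equation}
In particular, $h(t)$ has the sign of $t$. For real $u\neq0$, define
\begin{equation}\label{eq:K}
K(u)=\frac{\delta}{\pi}\,|\sin Tu|\int_{\{t\,:\,tu<0\}}|h(t)|\,e^{tu}\,dt .
\end{equation}

\begin{lemma}\label{lem:shape}
We can write
\[
K(u)=\left|\frac{\sin Tu}{Tu}\right|\phi(u),
\]
where $\phi\geq 0$ is a decreasing function of $|u|$ on each half-line, $\phi(0^+)+\phi(0^-)=1$, and $\phi(u)\leq\delta/(2|u|)$. In particular, $K(u)\leq\pi/(4T^2u^2)$.
\end{lemma}
\begin{proof}
The substitution $t=-v/u$ in \eqref{eq:K} gives $\phi(u)=\frac12\int_0^\infty|h(-v/u)|\,e^{-v}\,dv$. The three properties of $\phi$ follow from the three properties in \eqref{eq:h}; note that $\phi(0^\pm)=\frac12|h(\mp\infty)|$.
\end{proof}

\subsection{Integrating along the edges}
We shall use the residue theorem in the following form.

\begin{lemma}\label{lem:strip}
Let $F$ be meromorphic on $\C$, and suppose that $wF$ has no poles on the lines $\Im s=\pm T$. Assume that $F\to0$ uniformly on the segments $r+i[-T,T]$, both as $r\to+\infty$ and as $r=\sigma_k\to-\infty$. Then
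\begin{equation}\label{eq:strip}
\delta\sum_{|\Im\rho|<T}\Res_{s=\rho}\,(w(s)F(s))=\frac{\delta}{2\pi i}\int_{-\infty}^\infty h(t)\bigl(F(1+t-iT)-F(1+t+iT)\bigr)\,dt,
\end{equation}
provided that the integral converges.
\end{lemma}
\begin{proof}
Integrate $wF$ around the rectangle $[\sigma_k,r]+i[-T,T]$, and let $r\to+\infty$ and then $k\to\infty$. The integrals on the vertical sides tend to $0$.
\end{proof}

The first application is Newman's argument.

\begin{proposition}\label{prop:newman}
If $x>T$ is not an integer, then
\[
|D(x)|\leq a_\infty\sum_n\frac1nK\left(\log\frac xn\right)+\frac{\pi I}{4T^2}.
\]
\end{proposition}
\begin{proof}
Write $u_n=\log(x/n)$, and let
\[
F(s)=\Bigl(\sum_{n<x}a_nn^{-s}-A(s)\Bigr)x^{s-1}.
\]
Then
\begin{align}
F(s)&=\sum_{n<x}\frac{a_n}{n}e^{(s-1)u_n}-A(s)x^{s-1}&&\text{for all $s$,}\label{eq:left}\\
F(s)&=-\sum_{n>x}\frac{a_n}{n}e^{(s-1)u_n}&&\text{for $\Re s>1$.}\label{eq:right}
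\end{align}
In \eqref{eq:left} every $u_n$ is positive, and $A(s)x^{s-1}=O((x/T)^{\Re s})$ on the ladder. In \eqref{eq:right} every $u_n$ is negative. Hence $F$ decays as required in Lemma~\ref{lem:strip}, and it has no poles on $\Im s=\pm T$. Because $w$ has residue $1/\delta$ at $\sigma$, the left side of \eqref{eq:strip} equals $D(x)$.

On the right side of \eqref{eq:strip}, use \eqref{eq:left} for $t<0$ and \eqref{eq:right} for $t>0$. Thus $a_n$ appears exactly when $tu_n<0$. Its contribution to $F(1+t-iT)-F(1+t+iT)$ then has absolute value
\[
\frac{2|a_n|}{n}\,|\sin Tu_n|\,e^{tu_n}.
\]
By \eqref{eq:K}, these terms add up to at most $a_\infty\sum_nK(u_n)/n$ in \eqref{eq:strip}. Since $|h(t)|\leq\delta|t|$, the term $A(s)x^{s-1}$ in \eqref{eq:left} contributes at most $\delta^2I/\pi=\pi I/(4T^2)$. Both bounds are finite, the first by Lemma~\ref{lem:shape} and the second by the hypothesis on the ladder. So the integral in \eqref{eq:strip} converges absolutely.
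\end{proof}

The second application produces the leading constant.

\begin{proposition}\label{prop:mass}
We have $\int_{-\infty}^\infty K(u)\,du=\delta\tanhc((\sigma-1)\delta)$.
\end{proposition}
\begin{proof}
For $t>0$, summing a geometric series over intervals of length $\pi/T=2\delta$ gives
\[
\int_0^\infty|\sin Tu|\,e^{-tu}\,du=\frac{1}{1-e^{-2\delta t}}\cdot\frac{T(1+e^{-2\delta t})}{t^2+T^2}=\frac{T\coth\delta t}{t^2+T^2}.
\]
Exchanging the order of integration, we see from \eqref{eq:K} that
\begin{equation}\label{eq:mass}
\int_{-\infty}^\infty K(u)\,du=\frac{\delta}{\pi}\int_{-\infty}^\infty h(t)\,\frac{T\coth\delta t}{t^2+T^2}\,dt .
\end{equation}
Now take $F(s)=\tanh(\delta(s-1))/(s-1)$ in Lemma~\ref{lem:strip}. Its only poles in the closed strip are simple poles at $1\pm iT$, and these are cancelled by zeros of $w$. Hence the left side of \eqref{eq:strip} is $F(\sigma)=\delta\tanhc((\sigma-1)\delta)$. Since $F(1+t\pm iT)=(\coth\delta t)/(t\pm iT)$, the right side of \eqref{eq:strip} is the right side of \eqref{eq:mass}.
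\end{proof}

\begin{remark}
The function $(\tanh\delta z)/z$ is the Laplace transform of the square wave $\sgn\sin Tu$. Testing against this wave is the classical way to compute $L^1$ errors of band-limited approximations (see \cite{Vaa}), and square waves also underlie the extremal examples in \cite{DV} and \cite{CH}.
\end{remark}

\section{From sums to integrals}\label{sec:sums}

\subsection{Two elementary lemmas}
Call a function $f\geq0$ on an interval \emph{unimodal} if $\{y:f(y)>\lambda\}$ is an interval (possibly empty) for every $\lambda\geq0$. Monotone functions and log-concave functions are unimodal, and a monotone change of variable preserves the property.

\begin{lemma}\label{lem:count}
Let $f=f_1f_2f_3$, where the $f_i$ are bounded unimodal functions on a bounded interval $J$. Then
\[
\sum_{n\in J}f(n)\leq\int_Jf(y)\,dy+\prod_{i=1}^3\sup_Jf_i .
\]
\end{lemma}
\begin{proof}
For $\lambda$ in the box $B=\prod_i[0,\sup f_i]$, the set $J_\lambda=\{y\in J:f_i(y)>\lambda_i\text{ for all }i\}$ is an interval. The number of integers in $J_\lambda$ is thus at most its length plus $1$. Integrate this inequality over $B$, noting that $f(y)$ is the volume of $\{\lambda\in B:y\in J_\lambda\}$.
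\end{proof}

\begin{lemma}\label{lem:geom}
For any $\eta,L>0$,
\[
\sum_{1\leq j\leq L/\eta}\frac{e^{j\eta}}{j^2}\leq\frac{\pi^2}{2}+\eta(2+\eta)\frac{e^L}{L^2}.
\]
\end{lemma}
\begin{proof}
The derivative of $(e^u-3)e^{-u/2}/u^2$ has the sign of $3-e^u\frac{4-u}{4+u}$ for $u>0$. The last product has derivative $e^u(8-u^2)/(4+u)^2$, so its maximum is $(3-\sqrt8)e^{\sqrt8}=2.90\ldots<3$. Hence $(e^u-3)e^{-u/2}/u^2$ is increasing, and so
\[
e^u\leq3+u^2\,\frac{e^L}{L^2}\,e^{-(L-u)/2}\qquad\text{for $0<u\leq L$.}
\]
Put $u=j\eta$, divide by $j^2$ and sum. The first term gives at most $3\zeta(2)=\pi^2/2$. In the second, $\sum_je^{-(L-j\eta)/2}\leq1/(1-e^{-\eta/2})\leq1+2/\eta$.
\end{proof}

\subsection{Summing the kernel}

\begin{proposition}\label{prop:sum}
If $x>e^2T$ is not an integer and $L=\log(x/T)$, then
\[
\sum_n\frac1nK\left(\log\frac xn\right)\leq\int_{-\infty}^\infty K(u)\,du+\frac{\pi}{4T^2}\left(\frac1L+\frac1{L^2}\right)+\frac2x .
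\]
\end{proposition}
\begin{proof}
{\bf Terms with $n\leq T$.} The function $1/(y\log^2(x/y))$ is decreasing for $0<y\leq x/e^2$, and $T<x/e^2$. By Lemma~\ref{lem:shape}, these terms contribute at most
\[
\frac{\pi}{4T^2}\int_0^T\frac{dy}{y\log^2(x/y)}=\frac{\pi}{4T^2L}.
\]

{\bf Terms with $n>T$.} Let $\eta=\pi/T=2\delta$; then $\eta\leq1/4$. Write $u=\log(x/y)$, and cut the range $y>T$, $y\neq x$, at the zeros of $\sin Tu$. The pieces are
\[
J_j^\pm=\{y>T:\ j\eta<\pm u\leq(j+1)\eta\},\qquad j\geq0,
\]
and $J_j^+$ is empty unless $j<L/\eta$. On each piece,
\[
\frac{K(u)}{y}=\frac1y\cdot\left|\frac{\sin Tu}{Tu}\right|\cdot\phi(u)
\]
is a product of three unimodal functions of $y$. Indeed, the first and third factors are monotone, and the second is log-concave in $u$, because $(\log|(\sin v)/v|)''=1/v^2-1/\sin^2v<0$.

The first factor is at most $e^{(j+1)\eta}/x$ on $J_j^+$ and at most $1/x$ on $J_j^-$. By Lemma~\ref{lem:shape}, the other two are at most $1$ and $\phi(0^\pm)$ on $J_0^\pm$, and at most $1/(\pi j)$ and $1/(4j)$ on $J_j^\pm$ for $j\geq1$. Apply Lemma~\ref{lem:count} to every piece and add. The integrals $\int K(u)\,dy/y$ total at most $\int_{-\infty}^\infty K(u)\,du$. Since $\phi(0^+)+\phi(0^-)=1$, the remaining terms total at most
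\[
E=\frac{e^\eta}{x}+\frac{1}{4\pi x}\sum_{j\geq1}\frac1{j^2}+\frac{e^\eta}{4\pi x}\sum_{1\leq j\leq L/\eta}\frac{e^{j\eta}}{j^2}.
\]
Now $e^\eta\leq1/(1-\eta)\leq4/3$ and $\eta e^L/x=\pi/T^2$. Hence Lemma~\ref{lem:geom} gives
\[
E\leq\frac1x\left(\frac43+\frac{\pi}{24}+\frac{\pi}{6}\right)+\frac43\cdot\frac94\cdot\frac{1}{4T^2L^2}\leq\frac2x+\frac{\pi}{4T^2L^2},
\]
where the last step uses only $3<\pi<16/5$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x>e^2T$ is not an integer, Propositions~\ref{prop:newman}, \ref{prop:mass} and \ref{prop:sum} give
\begin{equation}\label{eq:final}
|D(x)|\leq a_\infty\,\delta\tanhc((\sigma-1)\delta)+\left[\frac{\pi}{4T^2}\left(\frac{a_\infty}{L}+\frac{a_\infty}{L^2}+I\right)+\frac{2a_\infty}{x}\right].
\end{equation}

To include integers $x$, fix $c>\max(1,\sigma)$. For every $x>T$, the sum over $\rho$ in \eqref{eq:D} converges to the integral of $w(s)A(s)x^{s-1}/(2\pi i)$ around the half-strip $(-\infty,c]+i[-T,T]$, by the residue theorem and the bound $A(s)x^{s-1}=O((x/T)^{\Re s})$ on the ladder. By the same bound and dominated convergence, this integral is continuous in $x$. Thus $D(x)$ is continuous from the right. The right side of \eqref{eq:final} is non-increasing in $x$, so \eqref{eq:final} holds for all $x>e^2T$.

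Finally, split $D(x)$ as $a_\infty\iota+\varepsilon$, in proportion to the two terms on the right of \eqref{eq:final}. This is \eqref{eq:main}. The inequality $\tanhc y\leq1$ gives $|\iota|\leq\delta$.
\end{proof}

\section{Final remarks}

\subsection{Poles on the line $\Re s=1$}
Our contours never run along the segment $1+i[-T,T]$. The rung $\sigma_0=1$ can therefore be deleted from the ladder, and Theorem~\ref{thm:main} remains true, with the same proof, if $A(s)$ has poles with $\Re s=1$ and $|\Im s|<T$. An extension of this kind is anticipated in a remark in \cite[\S 6.1]{CH}.

\subsection{The range of $T$ and $x$}
Proposition~\ref{prop:newman} holds for every $T>0$ and every non-integral $x>T$, and Proposition~\ref{prop:mass} holds for every $T>0$. The conditions $T\geq4\pi$ and $x>e^2T$ enter only in Proposition~\ref{prop:sum}, to put the secondary terms in the form stated in \cite{CH}.

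\end{document}
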